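\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maxwell--Stefan systems with general heat conductivity]{Global existence and
unconditional weak--strong uniqueness for nonisothermal Maxwell--Stefan systems with
general heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell--Stefan equations for a heat-conducting gas mixture are analyzed in a bounded
Lipschitz domain in $\R^d$, $d\ge2$, with arbitrary molar masses and heat exchange through
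the boundary. The heat conductivity is only assumed to be doubling, which admits every power
law. Global entropy solutions are constructed for data of finite energy and entropy, with a
total density that may be discontinuous. They are weak solutions if the conductivity grows at
least like $\theta^\beta$ with $\beta>1-1/d$, or if the molar masses are equal. Weak--strong
uniqueness is proved for all entropy solutions, with no pointwise bound on their temperature.
Moreover, every weak solution in the class of Georgiadis and J\"ungel satisfies the entropy
equality, so that weak--strong uniqueness holds in that class as well.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion and heat conduction in a gas mixture are coupled through the Soret and Dufour
effects. Georgiadis and J\"ungel \cite{GeJu24} studied a Maxwell--Stefan model of this
coupling that obeys the Onsager relations. Their existence theorem requires a heat
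conductivity comparable to $1+\theta^2$. Their weak--strong uniqueness theorem is
conditional, since it assumes that the temperature of the weak solution is bounded, which is
not known. In this paper, we remove this condition and replace the growth assumption by a
doubling property shared by all power laws.

\subsection{Model equations}

The unknowns are the mass densities $\bm\rho=(\rho_1,\ldots,\rho_n)$ and the temperature
$\theta$. With $\rho=\sum_i\rho_i$, they solve in $\Omega_T=\Omega\times(0,T)$
\begin{align}
  &\pa_t\rho_i+\diver J_i=0,\qquad \pa_t(c_w\rho\theta)+\diver J_e=0, \label{1.eq}\\
  &J_i=\rho_iu_i,\qquad J_e=-\kappa(\bm\rho,\theta)\na\theta+\theta N,\qquad
  N=\sum_{i=1}^n\frac{J_i}{m_i}, \label{1.flux}\\
  &-\theta\sum_{j=1}^nb_{ij}\rho_i\rho_j(u_i-u_j)=\na p_i-\frac{\rho_i}{\rho}\na p,\qquad
  \sum_{i=1}^n\rho_iu_i=0. \label{1.ms}
\end{align}
Here $m_i$ are the molar masses, $c_w$ is the heat capacity, $p_i=\rho_i\theta/m_i$ are the
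partial pressures, and $p=\sum_ip_i$. The boundary and initial conditions are
\begin{equation}\label{1.bc}
  J_i\cdot\nu=0,\quad J_e\cdot\nu=\lambda(\theta-\theta_0)\ \mbox{ on }
  \Gamma_T=\pa\Omega\times(0,T),\qquad \bm\rho(0)=\bm\rho^0,\quad\theta(0)=\theta^0.
\end{equation}
Since $\sum_iJ_i=0$, the total density $\rho=\rho(x)$ does not depend on time. We write
$a=c_w\rho$.

Let $M_{ij}=\delta_{ij}\sum_kb_{ik}\rho_k-b_{ij}\sqrt{\rho_i\rho_j}$, and let $P$ be the
orthogonal projection onto the complement of $\sqrt{\bm\rho}=(\sqrt{\rho_i})_i$. The
Bott--Duffin inverse $M^{BD}$ inverts $M$ on the range of $P$ and vanishes on
$\sqrt{\bm\rho}$. In terms of $V_i=\sqrt{\rho_i}u_i$, system \eqref{1.ms} is equivalent to
\begin{equation}\label{1.Yprime}
  V=-M^{BD}Y',\qquad Y'_i=\frac{1}{m_i}\big(2\na\sqrt{\rho_i}+\sqrt{\rho_i}\na\log\theta\big).
\end{equation}
If $\rho$ is discontinuous, the densities cannot all be weakly differentiable. We therefore
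introduce the reduced densities
$$
  z_i=\rho_ie^{-m_i\sigma},\quad\mbox{where }\sigma=\sigma(\bm\rho)\in\R
  \mbox{ is determined by }\sum_{i=1}^nz_i=1,
$$
and define the fluxes by
\begin{equation}\label{1.Y}
  J_i=\sqrt{\rho_i}V_i,\qquad V=-M^{BD}Y,\qquad
  Y_i=\frac{e^{m_i\sigma/2}}{m_i}\big(2\na\sqrt{z_i}+\sqrt{z_i}\na\log\theta\big).
\end{equation}
For weakly differentiable $\sqrt{\rho_i}$, we have $Y'=Y+\sqrt{\bm\rho}\,\na\sigma$, so that
\eqref{1.Yprime} and \eqref{1.Y} agree. The entropy density, entropy flux, and entropy
production are
\begin{align*}
  h&=\sum_{i=1}^n\frac{\rho_i}{m_i}\Big(\log\frac{\rho_i}{m_i}-1\Big)-a\log\theta,\qquad
  \Phi=\sum_{i=1}^n\frac{J_i}{m_i}\log\frac{z_i}{m_i}+\kappa\na\log\theta-N,\\
  D&=V\cdot MV+\kappa|\na\log\theta|^2,
\end{align*}
with $J_i\log z_i=0$ where $z_i=0$. Positive smooth solutions satisfy
$\pa_th+\diver\Phi+D=0$.

\subsection{State of the art}

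For constant temperature, local classical solutions were obtained in \cite{Bot11}, global
weak solutions in \cite{JuSt13}, and weak--strong uniqueness in \cite{HJT22}; see
\cite{GHJ26} for a recent refinement. The entropy equality for isothermal weak solutions is
due to \cite{BGT25}. Global strong solutions were recently announced for three isothermal
components \cite{Bot26}.

Nonisothermal models were analyzed in \cite{HeJu21,HuSa18}. The works closest to ours are
\cite{GeJu24} and the preprint \cite{Geo26}. The latter treats $\kappa=\theta^\alpha$ with
$0<\alpha\le2$ in three dimensions, for $\rho=1$, $\lambda=0$, and
$\theta^0\in L^{\alpha+2}(\Omega)$. It assumes equal molar masses, in which case $N=0$ and
the energy equation decouples. Weak--strong uniqueness for energy--reaction--diffusion
systems, under different structural hypotheses, was proved in \cite{Hop22}.

Our results go beyond \cite{Geo26,GeJu24} in the following respects.
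\begin{itemize}
\item[(i)] Weak--strong uniqueness holds without any pointwise bound on the temperature of
the weak solution, and for all $\lambda\ge0$. In \cite{GeJu24}, bounded temperature and
$\lambda=0$ are assumed.
\item[(ii)] The conductivity may vanish or blow up like any power at $\theta=0$ and at
$\theta=\infty$, and the molar masses are arbitrary.
\item[(iii)] The initial temperature needs only finite energy and entropy, and the total
density needs no regularity.
\item[(iv)] The entropy inequality is derived in \cite{GeJu24} for limits of an
approximation scheme. We prove the entropy equality for every weak solution of their class.
\end{itemize}
We do not impose the additional constraint $\na p=0$ of \cite{GeJu24}. It overdetermines the
problem, as we show in Section \ref{sec.model}.

\subsection{Main results}

Our assumptions are the following.
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, and $T>0$.
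\item[(A2)] Data: $\bm\rho^0$ is measurable with values in
$\cK=\{\bm\rho\in[0,\infty)^n:\rho_*\le\sum_i\rho_i\le\rho^*\}$, where
$0<\rho_*\le\rho^*<\infty$. Furthermore, $\theta^0>0$ and
$\theta^0,\log\theta^0\in L^1(\Omega)$.
\item[(A3)] Coefficients: $b_{ij}=b_{ji}$, $m_i$, $c_w$, $\theta_0$ are positive constants,
and $\lambda\ge0$.
\item[(A4)] Heat conductivity: $\kappa:\cK\times(0,\infty)\to(0,\infty)$ is continuous and
doubling, i.e., $\kappa(\bm\rho,\theta)\le C_\kappa\kappa(\bm\rho',\theta')$ whenever
$\bm\rho,\bm\rho'\in\cK$ and $1/2\le\theta/\theta'\le2$.
\end{itemize}
Assumption (A4) holds if $\kappa$ is comparable to $\theta^\alpha+\theta^\beta$ with any
$\alpha,\beta\in\R$. We abbreviate $L^2H^1=L^2(0,T;H^1(\Omega))$, and similarly for other
spaces. We omit the measures in integrals, and we denote by $\cT$ the set of Lipschitz
functions $\phi$ on $\overline{\Omega_T}$ with $\phi(T)=0$.

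We consider pairs $(\bm\rho,\theta)$ with $\rho_i\ge0$, $\sum_i\rho_i=\sum_i\rho_i^0$,
$\theta>0$ a.e., and
\begin{equation}\label{1.class}
  f(\theta),\ \chi(\theta)\sqrt{z_i}\in L^2H^1\quad\mbox{for all }f,\chi\in
  C^\infty(0,\infty)\mbox{ with }f',\chi\mbox{ compactly supported}.
\end{equation}
As in \cite{BBG95}, these truncations define $\na\theta$ and $\na\sqrt{z_i}$ almost
everywhere, as well as a trace of $\theta$ with values in $[0,\infty]$. Such a pair is a
\emph{weak solution} if $\theta,J_i,J_e\in L^1(\Omega_T)$, $\lambda\theta\in L^1(\Gamma_T)$,
and for all $\phi\in\cT$,
\begin{align}
  \int_{\Omega_T}(\rho_i\pa_t\phi+J_i\cdot\na\phi)+\int_\Omega\rho_i^0\phi(0)&=0,
  \quad i=1,\ldots,n, \label{1.mass}\\
  \int_{\Omega_T}(a\theta\pa_t\phi+J_e\cdot\na\phi)+\int_\Omega a\theta^0\phi(0)
  &=\lambda\int_{\Gamma_T}(\theta-\theta_0)\phi. \label{1.energy}
\end{align}
It is an \emph{entropy solution} if $\theta,\log\theta\in L^\infty L^1$,
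$D\in L^1(\Omega_T)$, $\lambda\theta,\lambda/\theta\in L^1(\Gamma_T)$, equation
\eqref{1.mass} holds, and
\begin{align}
  \int_{\Omega_T}(-h\pa_t\phi+D\phi-\Phi\cdot\na\phi)
  +\lambda\int_{\Gamma_T}\Big(\frac{\theta_0}{\theta}-1\Big)\phi
  &\le\int_\Omega h(\bm\rho^0,\theta^0)\phi(0), \label{1.ent}\\
  \int_\Omega a\theta(t)+\lambda\int_0^t\int_{\pa\Omega}(\theta-\theta_0)
  &\le\int_\Omega a\theta^0 \label{1.tot}
\end{align}
for all $\phi\in\cT$ with $\pa_t\phi\le0$ and for a.e.\ $t$. The flux $\Phi$ is then
integrable, by Lemmas \ref{lem.ms} and \ref{lem.tail} below. This notion is modeled on that
of Feireisl and Novotn\'y \cite{FeNo09} for the Navier--Stokes--Fourier system.

\begin{theorem}[Global existence]\label{thm.ex}
Let (A1)--(A4) hold. Then \eqref{1.eq}--\eqref{1.bc} has an entropy solution with the
following properties.
\begin{itemize}
\item[(a)] It is a weak solution if $\kappa\ge c\theta^\beta$ for $\theta\ge1$, with some
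$c>0$ and $\beta>1-1/d$. If $m_1=\cdots=m_n$, it is a weak solution for every $\kappa$.
\item[(b)] If $\inf_{\theta\le1}\kappa>0$, then \eqref{1.ent} holds for all nonnegative
$\phi\in\cT$.
\item[(c)] Let $f\in C^2(0,\infty)$ be nonnegative and convex with
$f(\theta^0)\in L^1(\Omega)$. If $\theta^2f''\le C\kappa$ or $m_1=\cdots=m_n$, then
$f(\theta)\in L^\infty L^1$ and $f''(\theta)\kappa|\na\theta|^2\in L^1(\Omega_T)$.
\end{itemize}
\end{theorem}

If $\kappa$ is comparable to $1+\theta^2$ and $\theta^0\in L^2(\Omega)$, then (c) with
$f=\theta^2$ and Lemma \ref{lem.ms} give $\theta\in L^\infty L^2$ and
$\theta^2,\log\theta,\sqrt{z_i}\in L^2H^1$. If in addition $\rho\in H^1(\Omega)$, then
$\sqrt{\rho_i}\in L^2H^1$. These are the estimates of \cite{GeJu24}. For equal masses, the
choice $f=\theta^{\alpha+2}$ gives the temperature estimates of \cite{Geo26}.

A \emph{strong solution} is a weak solution $(\bar{\bm\rho},\bar\theta)$ for which
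$\bar z_1,\ldots,\bar z_n,\bar\theta$ are Lipschitz continuous on $\overline{\Omega_T}$ and
bounded from below by a positive constant. The relative entropy density is
\begin{equation}\label{1.eta}
  \eta(\bm\rho,\theta|\bar{\bm\rho},\bar\theta)=\sum_{i=1}^n\frac{1}{m_i}
  \Big(\rho_i\log\frac{\rho_i}{\bar\rho_i}-\rho_i+\bar\rho_i\Big)
  +a\Big(\frac{\theta}{\bar\theta}-1-\log\frac{\theta}{\bar\theta}\Big).
\end{equation}

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Let (A1)--(A4) hold and let $\kappa$ be locally Lipschitz continuous. Let $(\bm\rho,\theta)$
be any entropy solution, and let $(\bar{\bm\rho},\bar\theta)$ be a strong solution with the
same total density. Then, for a.e.\ $t\in(0,T)$,
$$
  \int_\Omega\eta(\bm\rho,\theta|\bar{\bm\rho},\bar\theta)(t)
  \le C\int_\Omega\eta\big(\bm\rho^0,\theta^0\big|\bar{\bm\rho}(0),\bar\theta(0)\big),
$$
where $C$ depends on the entropy solution only through a bound for
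$\|\log\theta\|_{L^\infty L^1}$. In particular, the two solutions coincide if their initial
data do.
\end{theorem}

\begin{theorem}[Entropy equality]\label{thm.eq}
Let (A1)--(A4) hold. Every weak solution with $\sqrt{\rho_i},\theta,\log\theta\in L^2H^1$
and $\kappa\na\log\theta\in L^2(\Omega_T)$ is an entropy solution. It satisfies
\eqref{1.tot} with equality, and \eqref{1.ent} with equality for all $\phi\in\cT$.
\end{theorem}

In \cite[Theorem 1]{GeJu24}, one has
$\kappa|\na\log\theta|\le C(|\na\log\theta|+|\na\theta^2|)\in L^2(\Omega_T)$. Thus Theorems
\ref{thm.wsu} and \ref{thm.eq} give weak--strong uniqueness for \emph{every} weak solution of
that regularity class, however it was constructed.

Two limitations should be stated. First, for unequal masses and $\beta\le1-1/d$, we obtain
entropy solutions but do not prove that $J_e$ is integrable. This range contains constant
conductivities and the hard-sphere law $\kappa=\sqrt\theta$. Second, the constant in Theorem
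\ref{thm.wsu} involves the time derivative of the strong solution. In \cite{GeJu24}, the time
regularity of the strong solution is left unspecified, and only its spatial gradients enter
the constants.

The existence proof uses the boundedness-by-entropy method \cite{Jue15}. We switch off the
Soret and Dufour terms at very high and very low temperatures. This preserves the Onsager
symmetry and gives a maximum principle for the approximate temperature. Compactness is
obtained for the reduced densities, which, like the variables in \cite{DDGG20}, separate the
relative chemical potentials from the total density. For Theorem \ref{thm.wsu}, we weight
the relative entropy by $\bar\theta$, an idea taken from \cite{FeNo12}. The energy flux then
drops out of the computation. As in \cite{Fis17,Hop22}, we distinguish states close to the
strong solution from distant ones. The only dangerous term on the distant states is $\kappa$
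itself, and the doubling property allows us to absorb it in the entropy production. Theorem
\ref{thm.eq} rests on a discrete commutator estimate in the spirit of \cite{DiLi89}.

Section \ref{sec.model} discusses the model and the notion of solution, and Section
\ref{sec.prep} collects auxiliary results. The three theorems are proved in Sections
\ref{sec.ex}, \ref{sec.wsu}, and \ref{sec.eq}.

\section{Modeling}\label{sec.model}

The right-hand side of the first equation in \eqref{1.ms} is the driving force of
\cite[Section 2]{GeJu24} without body forces. There, it is simplified by requiring
$\na p=0$. The fluxes in the weak formulation of \cite{GeJu24} are computed with $M^{BD}$,
which annihilates the term containing $\na p$, so they coincide with ours. In particular, a
solution that happens to have constant pressure is covered by Theorems \ref{thm.wsu} and
\ref{thm.eq}.

However, three assertions of \cite[Theorem 1]{GeJu24}, as stated in the arXiv version, cannot
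hold for all the data admitted there. This is why they are absent from Theorem \ref{thm.ex}.

\begin{proposition}\label{prop.counter}
\begin{itemize}
\item[(a)] Let $m_1=\cdots=m_n$, $\lambda>0$, $\rho_i^0=1/n$, and let $\theta^0\ne\theta_0$
be constant. Then no weak solution satisfies $\na p=0$.
\item[(b)] If $\rho\notin H^1(\Omega)$, no weak solution satisfies $\sqrt{\rho_i}\in L^2H^1$
for all $i$.
\item[(c)] If $\rho_1^0=0$, every weak solution satisfies $\rho_1=0$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), we have $N=0$ and $p=\theta/m_1$. If $\na p=0$, then $\theta$ depends on time
only, and $J_e=0$. Test functions with compact support in $x$ in \eqref{1.energy} give
$\theta=\theta^0$. Then \eqref{1.energy} reduces to
$\lambda(\theta^0-\theta_0)\int_{\Gamma_T}\phi=0$ for all $\phi\in\cT$, which is false.
Statement (b) follows from $\sum_i\rho_i=\rho$ and the boundedness of $\rho_i$, and (c)
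follows from conservation of mass.
\end{proof}

\begin{remark}[Consistency]
An entropy solution for which $\bm z$ and $\theta$ are Lipschitz continuous and bounded away
from zero is a strong solution. Indeed, \eqref{1.mass} gives $\bm\rho(0)=\bm\rho^0$. The test
functions $\psi(x)(1-t/s)_+$ with $s\to0$ in \eqref{1.ent} give $\theta(0)\ge\theta^0$, and
\eqref{1.tot} forces equality. Set
$$
  \mathcal E(\phi)=\int_{\Omega_T}(a\pa_t\theta\,\phi-J_e\cdot\na\phi)
  +\lambda\int_{\Gamma_T}(\theta-\theta_0)\phi,\qquad \zeta(t)=(T-t)e^{-\Lambda t}.
$$
By the chain rule and \eqref{1.mass}, inequality \eqref{1.ent} states that
$\mathcal E(\phi/\theta)\ge0$, while \eqref{1.tot} implies $\mathcal E(\zeta)\le0$. For large
$\Lambda$, any $\phi\in\cT$, and small $\delta>0$, the functions
$\theta(\zeta\pm\delta\phi)$ are admissible in \eqref{1.ent}. Hence $\mathcal E(\phi)=0$.
\end{remark}

\section{Preparations}\label{sec.prep}

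From now on, we write $\ell=\log\theta$.

\subsection{Inversion of the Maxwell--Stefan system}

For $\bm\rho\in\cK$ and $y\in\R^n$,
$$
  y\cdot My=\frac12\sum_{i,j=1}^nb_{ij}\big|\sqrt{\rho_j}y_i-\sqrt{\rho_i}y_j\big|^2
  \ge\rho_*\min_{i,j}b_{ij}\,|Py|^2;
$$
compare \cite[Lemma 4]{HJT22}. Hence $M^{BD}=(M+I-P)^{-1}-(I-P)$ is bounded and continuous on
$\cK$, and it is smooth where all $\rho_i$ are positive. The function $\sigma$ is smooth on
$\cK$ by the implicit function theorem, so $z_i$ and $\rho_i$ are comparable.

\begin{lemma}\label{lem.ms}
Let $V$ be given by \eqref{1.Y}, where $\na\ell$ may be replaced by $\chi\na\ell$ with
$0\le\chi\le1$. Then $V\cdot Y=-V\cdot MV$ and
$$
  |V|^2\le C\,V\cdot MV,\qquad |\na\sqrt{z_i}|\le C(|V|+|\na\ell|),\qquad
  |J_i|+|\Phi|\le C(1+\sqrt\kappa)\sqrt D.
$$
\end{lemma}

\begin{proof}
The identity and the first bound follow from $PV=V$ and $MV=-PY$. Next, write
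$Y=-MV+\sqrt{\bm\rho}\,\zeta$ with $\zeta\in\R^d$. We multiply the $i$th component by
$m_i\sqrt{z_i}e^{-m_i\sigma/2}$ and sum over $i$. Since $\sum_iz_i=1$, this gives
$\chi\na\ell=O(|V|)+\zeta\sum_im_iz_i$. Thus $\zeta$, and hence $Y$, is bounded by
$C(|V|+|\na\ell|)$, which proves the second bound. The third one holds because
$\sqrt{\rho_i}\log z_i$ is bounded.
\end{proof}

\subsection{Entropy variables}\label{sec.var}

Fix $\varrho\in[\rho_*,\rho^*]$. The map $\bm\rho\mapsto\bm z$ is a bijection from
$\{\bm\rho\in\cK:\sum_i\rho_i=\varrho\}$ onto the unit simplex. Its inverse
$R(\varrho,\bm z)$ is smooth in both variables, since $R_i=z_ie^{m_i\sigma}$ with $\sigma$
determined by $\sum_iR_i=\varrho$.

Let $\cH=\{\bm w\in\R^n:\sum_iw_i=0\}$. For positive densities, let $\bm w$ be the orthogonal
projection of $(m_i^{-1}\log(\rho_i/m_i))_i$ onto $\cH$. Replacing $\rho_i$ by $z_i$ does not
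change $\bm w$. Conversely, $\bm w\in\cH$ and $\varrho$ determine
$\rho_i=m_ie^{m_i(w_i+\mu)}$, where $\mu$ is fixed by $\sum_i\rho_i=\varrho$. The Jacobian
$$
  \frac{\pa\rho_i}{\pa w_j}=m_i\rho_i\delta_{ij}-\frac{m_i\rho_i\,m_j\rho_j}{\sum_km_k\rho_k}
$$
is symmetric, and positive definite on $\cH$. The case $\varrho=1$ shows that $\sqrt{z_i}$ is
a Lipschitz function of $\bm w$.

We set
$$
  U=(\bm\rho,a\theta),\qquad W=(\bm w,-1/\theta),\qquad \cJ=(J_1,\ldots,J_n,J_e).
$$
For fixed total density, $h$ is a convex function of $U$ with gradient $W$. Moreover,
$U=U(x,W)$ is smooth in $W$, and its Jacobian is symmetric on $\cH\times\R$. For positive
densities, \eqref{1.flux} and \eqref{1.Y} become
\begin{equation}\label{3.Q}
  \cJ=-Q(x,W)\na W,\qquad \Phi=W\cdot\cJ,\qquad D=-\cJ:\na W.
\end{equation}
Here $Q$ is the symmetric Onsager matrix of \cite{GeJu24}. With
$A_{ij}=\sqrt{\rho_i\rho_j}M^{BD}_{ij}$, its quadratic form at $(\bm y,y_0)\in\cH\times\R$ is
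\begin{equation}\label{3.form}
  \sum_{i,j=1}^nA_{ij}\Big(y_i+\frac{\theta y_0}{m_i}\Big)
  \Big(y_j+\frac{\theta y_0}{m_j}\Big)+\kappa\theta^2y_0^2.
\end{equation}
The matrix $A$ is positive semidefinite, and its kernel is spanned by $(1,\ldots,1)$.
Therefore $Q$ is positive definite on $\cH\times\R$, uniformly in $x$ and locally uniformly
in $W$.

\subsection{Extreme temperatures}

Fix $q\in(2,\infty)$ such that $H^1(\Omega)\hookrightarrow L^q(\Omega)$, and define
$s\in(0,1)$ by $s+2/q=1$. We can take $s=2/d$ if $d\ge3$, and any $s<1$ if $d=2$. By (A4),
$\kappa$ is comparable to the doubling function $k(\theta)=\kappa(\bm\rho^\flat,\theta)$,
where $\bm\rho^\flat\in\cK$ is fixed.

\begin{lemma}\label{lem.tail}
Let $g:(0,\infty)\to(0,\infty)$ be continuous and doubling. Let $\theta>0$ be a function on
$\Omega$ whose truncations $f(\theta)$, as in \eqref{1.class}, belong to $H^1(\Omega)$, and
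let $\|\ell\|_{L^1(\Omega)}\le C_0$. Then, for $L\ge2+2C_0/|\Omega|$,
\begin{align}
  \big\|g(\theta)1_{\{|\ell|>L\}}\big\|_{L^{q/2}(\Omega)}
  &\le C\int_{\{|\ell|>L-1\}}g(\theta)|\na\ell|^2, \label{3.tail1}\\
  \int_{\{|\ell|>L\}}g(\theta)
  &\le C\Big(\frac{C_0}{L}\Big)^s\int_{\{|\ell|>L-1\}}g(\theta)|\na\ell|^2, \label{3.tail2}
\end{align}
where $C$ depends only on $\Omega$, $q$, and the doubling constant of $g$.
\end{lemma}

\begin{proof}
Set $v=\big|\int_{\pm(L-1)}^{\ell}g(e^y)^{1/2}\,\mathrm dy\big|$ where $\pm\ell>L-1$, and
$v=0$ elsewhere. By Chebyshev's inequality, $v$ vanishes on at least half of $\Omega$. The
Sobolev--Poincar\'e inequality gives $\|v\|_{L^q}\le C\|\na v\|_{L^2}$; to justify it,
truncate $\ell$ and use monotone convergence. The doubling property implies
$v^2\ge c\,g(\theta)$ on $\{|\ell|>L\}$, which proves \eqref{3.tail1}. Estimate
\eqref{3.tail2} follows from H\"older's inequality and $|\{|\ell|>L\}|\le C_0/L$.
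\end{proof}

\subsection{Chain rule}

We use the following standard fact, which follows by mollification in time. Let
$\alpha\in L^\infty(\Omega)$ with $\inf\alpha>0$, and let $y\in L^2H^1$ with
$\pa_t(\alpha y)\in L^2(H^1)^*$. If $f'$ and $\psi=\psi(x)$ are Lipschitz continuous, then
\begin{equation}\label{3.chain}
  \int_\Omega\alpha\big(f(y(t))-f(y(0))\big)\psi
  =\int_0^t\langle\pa_t(\alpha y),f'(y)\psi\rangle.
\end{equation}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\subsection{Solution of the approximate problem}

Let $\eps\in(0,1/2)$ satisfy $\eps<\theta_0<1/\eps$, and set
$\theta_\eps^0=\max\{\eps,\min\{\theta^0,1/\eps\}\}$. Choose
$\chi_\eps\in C_c^\infty(\eps,1/\eps)$ with $0\le\chi_\eps\le1$ and $\chi_\eps=1$ on
$[2\eps,1/(2\eps)]$. We define $V$, $J_i$, and $N$ as before, but with $\na\ell$ in
\eqref{1.Y} replaced by $\chi_\eps(\theta)\na\ell$. The approximate problem is
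\begin{equation}\label{4.approx}
\begin{aligned}
  &\pa_t\rho_i+\diver(J_i-\eps^2\na w_i)+\eps w_i=0,\\
  &\pa_t(a\theta)+\diver J_e=0,\qquad J_e=-\kappa\na\theta+\chi_\eps(\theta)\theta N.
\end{aligned}
\end{equation}
We impose no-flux conditions for the total mass fluxes,
$J_e\cdot\nu=\lambda(\theta-\theta_0)$, and the initial datum
$U^0_\eps=(\bm\rho^0,a\theta_\eps^0)$.

\begin{lemma}\label{lem.approx}
Problem \eqref{4.approx} has a weak solution with $\bm w,\theta\in L^2H^1$,
$\pa_tU\in L^2(H^1)^*$, and $\eps\le\theta\le1/\eps$.
\end{lemma}

\begin{proof}
Let $\Theta\in C^1(\R)$ equal $-1/b$ for $b\in[-1/\eps,-\eps]$ and be affine on each of the
two remaining half-lines. We use the unknown $W=(\bm w,b)\in\cH\times\R$ with
$\theta=\Theta(b)$, and we extend $\kappa$ as a constant in $\theta$ on either side of
$[\eps,1/\eps]$. The fluxes in \eqref{4.approx} take the form $-Q_\eps(x,W)\na W$, where
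$Q_\eps$ has the quadratic form
$$
  \sum_{i,j=1}^nA_{ij}\Big(y_i+\frac{\chi_\eps\theta y_0}{m_i}\Big)
  \Big(y_j+\frac{\chi_\eps\theta y_0}{m_j}\Big)+\eps^2|\bm y|^2+\kappa\Theta'(b)y_0^2.
$$
Thus $Q_\eps$ is bounded, continuous in $W$, and uniformly positive definite. Let $\tilde h$
be obtained from $h$ by replacing $-\log\theta$ with a primitive of $\Theta^{-1}$. Then
$\tilde h$ is convex in $U$, has gradient $W$, and grows quadratically in $\theta$.

Let $X_K\subset C^\infty(\overline\Omega;\cH\times\R)$ be increasing finite-dimensional spaces
whose union is dense in $H^1$, and let $\tau=T/K$. Starting from $U^0=U^0_\eps$, we seek
$W^j\in X_K$, with $U^j=U(x,W^j)$, such that for all $e=(\bm e,e_0)\in X_K$,
$$
  \int_\Omega\Big(\frac{U^j-U^{j-1}}{\tau}\cdot e+Q_\eps(x,W^j)\na W^j:\na e
  +\eps\bm w^j\cdot\bm e\Big)+\lambda\int_{\pa\Omega}(\Theta(b^j)-\theta_0)e_0=0.
$$
For $e=W^j$, convexity bounds the left-hand side from below by
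$$
  \frac1\tau\int_\Omega\big(\tilde h(U^j)-\tilde h(U^{j-1})\big)
  +c\|\na W^j\|_{L^2}^2+\eps\|\bm w^j\|_{L^2}^2-C.
$$
This expression is coercive in $W^j$, so Brouwer's theorem provides a solution. Summation
over $j$ shows that the piecewise constant interpolants $W^{(\tau)}$ and $U^{(\tau)}$ are
bounded in $L^2H^1$ and $L^\infty L^2$, respectively.

For fixed $e\in\bigcup_KX_K$ and large $K$, the increments of
$t\mapsto\int_\Omega U^{(\tau)}\cdot e$ are bounded by $C_e(|t-t'|+\tau)^{1/2}$. Since $L^2$
embeds compactly in $(H^1)^*$, a subsequence of $U^{(\tau)}$ converges strongly in
$L^\infty(H^1)^*$, while $W^{(\tau)}\rightharpoonup W$ in $L^2H^1$. Consequently,
$$
  \int_{\Omega_T}\big(U(x,W^{(\tau)})-U(x,W)\big)\cdot(W^{(\tau)}-W)\to0.
$$
The strict monotonicity of $U(x,\cdot)$ gives $W^{(\tau)}\to W$ a.e.\ along a subsequence,
and we can pass to the limit in the scheme.

Finally, we test the energy equation with $(\theta-1/\eps)_+$ and $-(\eps-\theta)_+$, using
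\eqref{3.chain}. The cutoff $\chi_\eps$ vanishes where these functions do not, and the
boundary terms are nonnegative. Hence $\eps\le\theta\le1/\eps$.
\end{proof}

\subsection{Approximate entropy inequality}

We denote the solution from Lemma \ref{lem.approx} by $(\bm\rho_\eps,\theta_\eps)$, but drop
the index when no confusion can arise. Following \cite{AlLu83}, we set $U(t)=U_\eps^0$ for
$t<0$ and use the convexity inequality
$$
  h(U(t))-h(U(t-\delta))\le W(t)\cdot\big(U(t)-U(t-\delta)\big).
$$
We multiply it by $\phi/\delta$, where $0\le\phi\in\cT$, integrate, and let $\delta\to0$. The
right-hand side tends to $\int_0^T\langle\pa_tU,\phi W\rangle$. By \eqref{4.approx} and Lemma
\ref{lem.ms},
\begin{equation}\label{4.ent}
\begin{aligned}
  \int_{\Omega_T}\big(-h\pa_t\phi&+(D+\eps^2|\na\bm w|^2+\eps|\bm w|^2)\phi
  -\Phi_\eps\cdot\na\phi\big)\\
  &+\lambda\int_{\Gamma_T}\Big(\frac{\theta_0}{\theta}-1\Big)\phi
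  \le\int_\Omega h(U_\eps^0)\phi(0),
\end{aligned}
\end{equation}
where $\Phi_\eps=\sum_iw_i(J_i-\eps^2\na w_i)+\kappa\na\ell-\chi_\eps N$. Moreover, the energy
equation gives \eqref{1.tot} with equality and with $\theta_\eps^0$ in place of $\theta^0$.

\subsection{Uniform estimates}

Both $\theta_\eps^0$ and $\log\theta_\eps^0$ converge in $L^1(\Omega)$. We choose
$\phi=\phi(t)$ in \eqref{4.ent} and use the energy balance and $(\log\theta)_+\le\theta$.
Uniformly in $\eps$, this gives
\begin{equation}\label{4.unif}
\begin{aligned}
  \|\theta\|_{L^\infty L^1}+\|\ell\|_{L^\infty L^1}+\|D\|_{L^1(\Omega_T)}
  +\lambda\|\theta+1/\theta\|_{L^1(\Gamma_T)}&\le C,\\
  \eps\|\na\bm w\|_{L^2(\Omega_T)}+\sqrt\eps\|\bm w\|_{L^2(\Omega_T)}&\le C.
\end{aligned}
\end{equation}
By Lemma \ref{lem.ms}, $V$ and $N$ are bounded in $L^2(\Omega_T)$, and each function in
\eqref{1.class} is bounded in $L^2H^1$.

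\begin{lemma}\label{lem.temp}
For $f$ as in Theorem \ref{thm.ex}(c), we have, uniformly in $\eps$,
$$
  \|f(\theta)\|_{L^\infty L^1}+\int_{\Omega_T}f''(\theta)\kappa|\na\theta|^2\le C.
$$
\end{lemma}

\begin{proof}
The test function $f'(\theta)$ yields
\begin{equation}\label{4.f}
\begin{aligned}
  \int_\Omega af(\theta(t))&+\int_0^t\int_\Omega f''\kappa|\na\theta|^2
  +\lambda\int_0^t\int_{\pa\Omega}(\theta-\theta_0)f'(\theta)\\
  &=\int_\Omega af(\theta_\eps^0)+\int_0^t\int_\Omega\chi_\eps f''\theta N\cdot\na\theta.
\end{aligned}
\end{equation}
The last integrand vanishes for equal masses. Otherwise, it is at most
$\frac12f''\kappa|\na\theta|^2+C|N|^2$. By convexity,
$f(\theta_\eps^0)\le f(\theta^0)+f(1)$ and
$(\theta-\theta_0)f'(\theta)\ge(\theta-\theta_0)f'(\theta_0)$. The claim now follows from
\eqref{4.unif}.
\end{proof}

\subsection{The limit $\eps\to0$}

We pass to subsequences without relabeling them.

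\emph{Step 1: Temperature.} Let $f'\in C_c^\infty(0,\infty)$. By \eqref{3.chain} and
\eqref{4.unif}, $\pa_t(af(\theta_\eps))$ is bounded in $L^1(0,T;H^m(\Omega)^*)$ for
$m>d/2+1$, and $af(\theta_\eps)$ is bounded in $L^\infty L^2$. The Aubin--Lions lemma
\cite[Corollary 4]{Sim87} shows that $af(\theta_\eps)$ converges strongly in $L^2(H^1)^*$.
Since $f(\theta_\eps)\rightharpoonup\bar f$ in $L^2H^1$, we obtain
$\int_{\Omega_T}af(\theta_\eps)^2\to\int_{\Omega_T}a\bar f^2$. Thus $f(\theta_\eps)$ converges
strongly in $L^2(\Omega_T)$. It also converges strongly in $L^2(\Gamma_T)$, because
$\|y\|^2_{L^2(\pa\Omega)}\le C\|y\|_{L^2}\|y\|_{H^1}$.

We apply this to nondecreasing functions $f_j$ that equal the identity on $[1/j,j]$. A
diagonal argument gives $\theta_\eps\to\theta$ a.e.\ in $\Omega_T$ and on $\Gamma_T$, with
values in $[0,\infty]$. By Fatou's lemma, $\theta,\log\theta\in L^\infty L^1$ and
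$\lambda\theta,\lambda/\theta\in L^1(\Gamma_T)$. In particular, $0<\theta<\infty$ a.e.\ in
$\Omega_T$.

\emph{Step 2: Densities.} The derivatives $\pa_t\bm\rho_\eps$ are bounded in $L^2(H^1)^*$, so
$\bm\rho_\eps\to\bm\rho$ strongly in $L^2(H^1)^*$. Let $\nu_{x,t}$ be the Young measure
generated by $\bm z_\eps$; then $\rho_i=\langle\nu,R_i(\rho(x),\cdot)\rangle$. For
$F\in C^1(\R^n)$ and $\chi\in C_c^\infty(0,\infty)$, the functions
$\chi(\theta_\eps)F(\bm z_\eps)$ are bounded in $L^2H^1$. Their product with
$\rho_{\eps,i}$ therefore converges, in the sense of distributions, to the product of the
weak limits. Since $\theta_\eps$ converges a.e.\ and $\chi$ is arbitrary,
$$
  \langle\nu,R_i(\rho(x),\cdot)F\rangle
  =\langle\nu,R_i(\rho(x),\cdot)\rangle\langle\nu,F\rangle\quad\mbox{a.e. in }\Omega_T.
$$
Using a countable dense family, we see that at almost every point this identity holds for
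all continuous $F$ at once. The choice $F=R_i(\rho(x),\cdot)$ shows that each
$R_i(\rho(x),\cdot)$ is constant $\nu_{x,t}$-almost everywhere. As $R(\rho(x),\cdot)$ is
injective, $\nu_{x,t}$ is a Dirac mass. Hence $\bm z_\eps\to\bm z$ and
$\bm\rho_\eps\to\bm\rho$ a.e., and the limit satisfies \eqref{1.class}.

\emph{Step 3: Fluxes.} For $\chi\in C_c^\infty(0,\infty)$, we have
$$
  \chi(\theta_\eps)\na\theta_\eps\rightharpoonup\chi(\theta)\na\theta,\qquad
  \chi(\theta_\eps)\na\sqrt{z_{\eps,i}}\rightharpoonup\chi(\theta)\na\sqrt{z_i}
  \quad\mbox{in }L^2(\Omega_T).
$$
The sequences $V_\eps$ and $\sqrt{\kappa_\eps}\na\ell_\eps$, where
$\kappa_\eps=\kappa(\bm\rho_\eps,\theta_\eps)$, are bounded in $L^2(\Omega_T)$. Multiplying
them by $\chi(\theta_\eps)$ identifies their weak limits as $V$ and $\sqrt\kappa\na\ell$.

By \eqref{3.tail2} with $g=k$, the integral of $\kappa_\eps$ over $\{|\ell_\eps|>L\}$ is at
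most $CL^{-s}$. Thus $\sqrt{\kappa_\eps}\to\sqrt\kappa$ strongly in $L^2(\Omega_T)$, and
\begin{equation}\label{4.G}
  G_\eps:=\chi_\eps N_\eps-\kappa_\eps\na\ell_\eps\rightharpoonup G:=N-\kappa\na\ell
  \quad\mbox{in }L^1(\Omega_T).
\end{equation}
The functions $\sqrt{\rho_i}\log z_i$ are bounded and continuous on $\cK$, and
$\eps^2\|w_i\na w_i\|_{L^1}\le C\sqrt\eps$. It follows that
$\Phi_\eps\rightharpoonup\Phi$ in $L^1(\Omega_T)$.

\emph{Step 4: Conclusion.} The limit in the mass equations gives \eqref{1.mass}, and Fatou's
lemma gives \eqref{1.tot}. In \eqref{4.ent}, the integral of $D\phi$ is weakly lower
semicontinuous, since $D=|M^{1/2}V|^2+|\sqrt\kappa\na\ell|^2$. Fatou's lemma applies to the
boundary term. If $\pa_t\phi\le0$, it also applies to $-h\pa_t\phi$, because
$h\ge-C-2a\sqrt{\theta_\eps}$ and $\sqrt{\theta_\eps}$ converges in $L^1(\Omega_T)$. This
proves \eqref{1.ent}, so the limit is an entropy solution.

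If $\inf_{\theta\le1}\kappa>0$, the negative part of $\ell_\eps$ is bounded in $L^2H^1$. The
positive part is bounded in $L^2(\Omega_T)$. Then $\ell_\eps\to\ell$ in $L^1(\Omega_T)$, and
no sign condition on $\pa_t\phi$ is needed. This is (b). Statement (c) follows from Lemma
\ref{lem.temp} and lower semicontinuity.

\subsection{The energy equation}

It remains to prove (a). We use an estimate of the type introduced in \cite{BoGa89}. We may
assume that $1-1/d<\beta<1$; for equal masses, we pick any such $\beta$. Choose $q$ such that
$2-2\beta<s$.

Let $f=0$ on $(0,1]$ and $0\le f''\le\theta^{\beta-2}$, with equality on the right for
$\theta\ge2$. Then $f\le C\theta$, so Lemma \ref{lem.temp} applies. Together with
\eqref{4.unif}, it gives
\begin{equation}\label{4.g}
  \int_{\Omega_T}g(\theta_\eps)|\na\ell_\eps|^2\le C,\qquad
  g(\theta):=k(\theta)(1+\theta)^\beta.
\end{equation}
For $\theta\ge1$, either $g\ge c\theta^{2\beta}$ or $N=0$. In both cases,
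$$
  |J_e|\le C\theta^{1-\beta}\sqrt g\,\big(\sqrt g|\na\ell|+|N|\big).
$$
The last factor is bounded in $L^2(\Omega_T)$. By H\"older's inequality, \eqref{3.tail1}, and
\eqref{4.g}, for large $L$,
$$
  \int_{\{\ell_\eps>L\}}\theta_\eps^{2-2\beta}g(\theta_\eps)
  \le C\sup_t\Big(\int_{\{\ell_\eps(t)>L\}}\theta_\eps^{(2-2\beta)/s}\Big)^s
  \le Ce^{-L(s-2+2\beta)}.
$$
Therefore the integral of $|J_{e,\eps}|=\theta_\eps|G_\eps|$ over $\{\ell_\eps>L\}$ tends to
zero as $L\to\infty$, uniformly in $\eps$. By \eqref{4.G},
$\min\{\theta_\eps,e^L\}G_\eps\rightharpoonup\min\{\theta,e^L\}G$ in $L^1(\Omega_T)$. We
conclude that $J_e=\theta G$ is integrable and $J_{e,\eps}\rightharpoonup J_e$ in
$L^1(\Omega_T)$.

To pass to the limit in \eqref{1.energy}, we still need the equi-integrability of
$\theta_\eps$ in $\Omega_T$ and of $\lambda\theta_\eps$ on $\Gamma_T$. If
$\kappa\ge c\theta^\beta$ for $\theta\ge1$, then $(\theta_\eps^\beta-1)_+$ is bounded in
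$L^2H^1$ by \eqref{4.g}. Hence $\theta_\eps$ is bounded in $L^{2\beta}(\Omega_T)$ and
$L^{2\beta}(\Gamma_T)$, and $2\beta>1$. For equal masses, we use \eqref{4.f} with a convex
$f$ such that $f=0$ on $(0,B]$ and $f'=1$ on $[2B,\infty)$, where $B>\max\{1,\theta_0\}$.
This gives
$$
  \sup_t\int_{\{\theta_\eps(t)>4B\}}\theta_\eps
  +\lambda\int_{\Gamma_T\cap\{\theta_\eps>2B\}}\theta_\eps\le C\int_\Omega(\theta^0-B)_+,
$$
and the right-hand side tends to zero as $B\to\infty$. The proof of Theorem \ref{thm.ex} is
complete.

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

Bars denote quantities evaluated at the strong solution. The function $\bar W$ is Lipschitz
continuous, and $\pa_t\bar U$ and $\bar\cJ$ are bounded. Since the total densities agree,
$$
  \eta=h(U)-\bar W\cdot U+h^*,\qquad h^*:=\bar W\cdot\bar U-h(\bar U),\qquad
  \pa_th^*=\bar U\cdot\pa_t\bar W.
$$

Let $c_0>0$ be a lower bound for all $\bar z_i$ and for $\bar\theta$. Let
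$I\subset(0,\infty)$ be a compact interval whose interior contains $\theta_0$ and the range
of $\bar\theta$. We split $\Omega_T$ into
$$
  \mathcal N=\{\theta\in I,\ \min\nolimits_iz_i\ge c_0/2\}\quad\mbox{and}\quad
  \mathcal F=\Omega_T\setminus\mathcal N.
$$
The first sum in \eqref{1.eta} is at least $c|\bm\rho-\bar{\bm\rho}|^2\ge
c'|\bm z-\bar{\bm z}|^2$. Hence
\begin{equation}\label{5.coerc}
  \eta\ge c|W-\bar W|^2\ \mbox{ in }\mathcal N,\qquad
  \eta\ge c(1+\theta)\ \mbox{ in }\mathcal F.
\end{equation}
Choose smooth cutoffs with values in $[0,1]$ as follows. The function $\gamma_0(\theta)$ has
compact support in $(0,\infty)$ and equals one on $I$. The function $\gamma_1(\bm z)$ equals
one if $\min_iz_i\ge c_0/2$ and vanishes if $\min_iz_i\le c_0/4$. We define
$$
  \xi=(\bm\xi,\xi_0)=\gamma_0(\theta)\Big(\gamma_1(\bm z)(\bm w-\bar{\bm w}),\
  \frac1{\bar\theta}-\frac1\theta\Big).
$$
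By \eqref{1.class} and Lemma \ref{lem.ms}, $\xi\in L^2H^1$ and
\begin{equation}\label{5.xi}
  |\xi|\le C,\qquad|\na\xi|\le C(1+\sqrt D).
\end{equation}
In $\mathcal N$, we have $\xi=W-\bar W$ and $\na\xi=\na W-\na\bar W$.

\begin{lemma}[Relative entropy inequality]\label{lem.rei}
Let $\zeta=\zeta(t)$ be Lipschitz continuous and nonincreasing with $\zeta(T)=0$. Suppose
that $\psi=\zeta\bar\theta$ satisfies $\pa_t\psi\le0$. Then
\begin{equation}\label{5.rei}
  \int_{\Omega_T}(-\eta\,\pa_t\psi+\psi K_1+K_2)\le\int_\Omega\psi(0)\eta^0,
\end{equation}
where $\eta^0$ is the relative entropy density of the initial data and
\begin{align*}
  K_1&=(U-\bar U)\cdot\pa_t\bar W-\pa_t\bar U\cdot\xi,\\
  K_2&=\psi D-\Phi\cdot\na\psi+\sum_{i=1}^nJ_i\cdot\na(\psi\bar w_i)+\bar\cJ:\na(\psi\xi).
\end{align*}
\end{lemma}

\begin{proof}
The last component of $\psi\bar W$ is $-\zeta$, which does not depend on $x$. We use
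$\psi\bar w_i$ as a test function in \eqref{1.mass}, and we integrate \eqref{1.tot} against
$-\zeta'\ge0$. The sum is
$$
  \int_{\Omega_T}\Big(U\cdot\pa_t(\psi\bar W)+\sum_{i=1}^nJ_i\cdot\na(\psi\bar w_i)\Big)
  +\lambda\int_{\Gamma_T}\zeta(\theta-\theta_0)\le-\int_\Omega U^0\cdot(\psi\bar W)(0),
$$
where $U^0=(\bm\rho^0,a\theta^0)$. We add \eqref{1.ent} with $\phi=\psi$ and the identity
$-\int_{\Omega_T}\pa_t(\psi h^*)=\int_\Omega(\psi h^*)(0)$. The terms with time derivatives
combine to
$$
  -h\pa_t\psi+U\cdot\pa_t(\psi\bar W)-\pa_t(\psi h^*)
  =-\eta\,\pa_t\psi+\psi(U-\bar U)\cdot\pa_t\bar W.
$$
Finally, we subtract the equations for the strong solution tested with $\psi\xi\in L^2H^1$,
$$
  \int_{\Omega_T}\big(\psi\,\pa_t\bar U\cdot\xi-\bar\cJ:\na(\psi\xi)\big)
  +\lambda\int_{\Gamma_T}(\bar\theta-\theta_0)\psi\xi_0=0.
$$
The result is \eqref{5.rei} with the additional term
$$
  \lambda\int_{\Gamma_T}\zeta\Big(1-\frac{\bar\theta}{\theta}\Big)
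  \big(\theta-\gamma_0(\theta)\bar\theta-(1-\gamma_0(\theta))\theta_0\big)
$$
on the left-hand side. If $\theta\in I$, the integrand equals
$\zeta(\theta-\bar\theta)^2/\theta$. Otherwise, $\theta$ is either larger or smaller than
both $\bar\theta$ and $\theta_0$, and the two brackets have the same sign. The boundary term
is therefore nonnegative and can be dropped.
\end{proof}

We estimate $K_1$ and $K_2$ separately on the two sets.

\emph{The set $\mathcal N$.} Here $W$ and $\bar W$ stay in a fixed compact convex set on
which $U(x,\cdot)$ is smooth and $Q(x,\cdot)$ is Lipschitz continuous and positive definite,
all uniformly in $x$. The symmetry of $\mathrm D_WU$ and Taylor's formula give
$$
  |K_1|=\big|\pa_t\bar W\cdot\big(U-\bar U-\mathrm D_WU(x,\bar W)\xi\big)\big|\le C|\xi|^2.
$$
By \eqref{3.Q}, we have $\psi D-\Phi\cdot\na\psi=-\cJ:\na(\psi W)$. Moreover,
$\sum_iJ_i\cdot\na(\psi\bar w_i)=\cJ:\na(\psi\bar W)$, since $\na\zeta=0$. Consequently,
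\begin{align*}
  K_2&=-(\cJ-\bar\cJ):\na(\psi\xi)
  =\big(Q\na\xi+(Q-\bar Q)\na\bar W\big):\big(\psi\na\xi+\xi\otimes\na\psi\big)\\
  &\ge\zeta\big(c|\na\xi|^2-C|\xi|^2\big).
\end{align*}
In view of \eqref{5.coerc}, $\psi K_1+K_2\ge-C\zeta\eta$ in $\mathcal N$.

\emph{The set $\mathcal F$.} Here $|K_1|\le C(1+\theta)\le C\eta$. Lemma \ref{lem.ms},
\eqref{5.xi}, and Young's inequality give
$$
  K_2\ge\zeta\Big(c_0D-C\big(1+(1+\sqrt\kappa)\sqrt D\big)\Big)
  \ge\zeta\Big(\frac{c_0}{2}D-C_1(1+\kappa)\Big).
$$
We apply \eqref{3.tail2} with $g=k$ and $C_0=\|\ell\|_{L^\infty L^1}$. We fix $L$ so large
that $\{|\ell|>L-1\}\subset\mathcal F$ and, for a.e.\ $t$,
$$
  C_1\int_{\{|\ell(t)|>L\}}\kappa\le\frac{c_0}{2}\int_{\{|\ell(t)|>L-1\}}D.
$$
This is possible since $C_1$ does not depend on $L$. On the rest of $\mathcal F$, the
conductivity is bounded, so $1+\kappa\le C\eta$ by \eqref{5.coerc}.

Combining the two cases, we infer from \eqref{5.rei} that
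$$
  -\int_{\Omega_T}\eta\,\pa_t\psi\le C_2\int_{\Omega_T}\zeta\eta+\int_\Omega\psi(0)\eta^0,
$$
with $C_2$ independent of $\zeta$. We choose $\zeta=e^{-\Lambda t}\zeta_1$, where $\zeta_1$
is Lipschitz continuous and nonincreasing with $\zeta_1(0)=1$ and $\zeta_1(T)=0$, and where
$\Lambda c_0=C_2+\|\pa_t\bar\theta\|_{L^\infty}$. Then
$-\pa_t\psi\ge-c_0e^{-\Lambda t}\zeta_1'+C_2\zeta\ge0$. Thus $\zeta$ is admissible, and
$$
  c_0\int_0^T(-\zeta_1')e^{-\Lambda t}\int_\Omega\eta\le\int_\Omega\bar\theta(0)\eta^0.
$$
Letting $\zeta_1$ tend to the characteristic function of $[0,t]$, we obtain
$\int_\Omega\eta(t)\le Ce^{\Lambda t}\int_\Omega\eta^0$ for a.e.\ $t$. This proves Theorem
\ref{thm.wsu}.

\section{Proof of Theorem \ref{thm.eq}}\label{sec.eq}

Under the hypotheses of the theorem, $V$ and $G=N-\kappa\na\ell$ belong to $L^2(\Omega_T)$,
and $D\in L^1(\Omega_T)$. Test functions depending only on time in \eqref{1.energy} give
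\eqref{1.tot} with equality, so $\theta\in L^\infty L^1$. The flux $J_e=\theta G$ need not be
square integrable, and \eqref{3.chain} does not apply to the energy equation. The next lemma
replaces it.

\begin{lemma}\label{lem.ren}
Let $\delta>0$, $f(\theta)=-\log(\theta+\delta)$, and $\psi\in C^1(\overline\Omega)$. Then,
for a.e.\ $t$,
\begin{equation}\label{6.ren}
  \int_\Omega a\big(f(\theta(t))-f(\theta^0)\big)\psi
  =\int_0^t\int_\Omega\theta G\cdot\na(f'(\theta)\psi)
  -\lambda\int_0^t\int_{\pa\Omega}(\theta-\theta_0)f'(\theta)\psi.
\end{equation}
\end{lemma}

\begin{proof}
For $0<r<1$, let $\{x_j\}$ be a maximal $r$-separated subset of $\overline\Omega$. Normalizing
the functions $(2-|x-x_j|/r)_+$ gives a partition of unity $\{\varphi_j\}$ on
$\overline\Omega$ with bounded overlap and $|\na\varphi_j|\le C/r$. Since $\Omega$ is
Lipschitz, $a_j:=\int_\Omega a\varphi_j\ge cr^d$. By \eqref{1.energy}, the averages
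$\theta_j(t)=a_j^{-1}\int_\Omega a\theta(t)\varphi_j\ge0$ are absolutely continuous, and their
initial values are the averages of $\theta^0$. The ordinary chain rule gives
\begin{equation}\label{6.disc}
  \sum_ja_j\psi(x_j)\big(f(\theta_j(t))-f(\theta_j(0))\big)
  =\int_0^t\int_\Omega\theta G\cdot\na\psi_r
  -\lambda\int_0^t\int_{\pa\Omega}(\theta-\theta_0)\psi_r,
\end{equation}
where $\psi_r=\sum_j\psi(x_j)f'(\theta_j)\varphi_j$.

We claim that $(1+\theta)\na\psi_r$ is bounded in $L^2(\Omega_T)$. Extend $\theta(t)$ to
$\R^d$ by a bounded extension operator for $H^1$, and set
$E_i^2=r^{-d}\int_{B(x_i,5r)}|\na\theta|^2$. If $|x_j-x_i|\le3r$, Poincar\'e's inequality
yields
\begin{equation}\label{6.poin}
  |\theta_j-\theta_i|^2+r^{-d}\int_{B(x_i,5r)}|\theta-\theta_j|^2\le Cr^2E_i^2.
\end{equation}
On $\Omega\cap B(x_i,r)$, only such indices $j$ contribute to
$$
  \na\psi_r=\sum_j\big(\psi(x_j)f'(\theta_j)-\psi(x_i)f'(\theta_i)\big)\na\varphi_j.
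$$
The function $f'=-1/(\theta+\delta)$ satisfies
$$
  (1+\theta_i)|f'(\theta_i)|\le C_\delta,\qquad
  (1+\theta_i)|f'(\theta_j)-f'(\theta_i)|\le C_\delta|\theta_j-\theta_i|.
$$
Splitting $1+\theta\le(1+\theta_i)+|\theta-\theta_i|$, we find that
$$
  (1+\theta)|\na\psi_r|\le C_\delta\big(1+E_i+r^{-1}|\theta-\theta_i|\big)
  \quad\mbox{on }\Omega\cap B(x_i,r).
$$
We square, integrate, and sum over $i$. The claim follows from \eqref{6.poin} and
$\sum_ir^dE_i^2\le C\|\theta\|_{H^1(\Omega)}^2$.

By \eqref{6.poin}, $\psi_r\to f'(\theta)\psi$ in $L^2(\Omega_T)$ as $r\to0$. The claim then
implies that $\psi_r$ converges weakly in $L^2H^1$, and that
$\theta\na\psi_r\rightharpoonup\theta\na(f'(\theta)\psi)$ in $L^2(\Omega_T)$. As
$G\in L^2(\Omega_T)$, the right-hand side of \eqref{6.disc} converges to that of
\eqref{6.ren}. The left-hand side converges as well, because $f$ is Lipschitz continuous on
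$[0,\infty)$ and $\theta(t),\theta^0\in L^1(\Omega)$.
\end{proof}

Let $\psi\ge0$ and $\delta\to0$ in \eqref{6.ren}. We use dominated convergence in $\Omega$
and monotone convergence on the boundary, where $\theta>0$ a.e.\ since $\ell\in L^2H^1$.
This gives
\begin{equation}\label{6.temp}
  -\int_\Omega a\big(\ell(t)-\log\theta^0\big)\psi
  =\int_0^t\int_\Omega G\cdot(\psi\na\ell-\na\psi)
  -\lambda\int_0^t\int_{\pa\Omega}\Big(\frac{\theta_0}{\theta}-1\Big)\psi.
\end{equation}
The choice $\psi=1$, together with $\theta\in L^\infty L^1$, shows that
$\ell\in L^\infty L^1$ and $\lambda/\theta\in L^1(\Gamma_T)$.

The mass equations are treated much as in the isothermal case \cite{BGT25}. We have
$\rho_i\in L^2H^1$ and $\pa_t\rho_i\in L^2(H^1)^*$, so \eqref{3.chain} allows for the test
function $m_i^{-1}\psi\log((\rho_i+\delta)/m_i)$. We sum over $i$ and let $\delta\to0$ by
dominated convergence, using that $\na\sqrt{\rho_i}=0$ a.e.\ on $\{\rho_i=0\}$. With
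$h_0=h+a\ell$, we obtain
\begin{equation}\label{6.mass}
  \int_\Omega\big(h_0(\bm\rho(t))-h_0(\bm\rho^0)\big)\psi
  =\int_0^t\int_\Omega\sum_{i=1}^n\frac1{m_i}\Big(2\psi V_i\cdot\na\sqrt{\rho_i}
  +\log\frac{\rho_i}{m_i}\,J_i\cdot\na\psi\Big).
\end{equation}
Since $\sum_iJ_i=0$, we may replace $\rho_i$ by $z_i$ inside the logarithm. Furthermore, by
\eqref{1.Yprime},
$$
  \sum_{i=1}^n\frac2{m_i}V_i\cdot\na\sqrt{\rho_i}+G\cdot\na\ell
  =V\cdot Y'-\kappa|\na\ell|^2=-D.
$$
The sum of \eqref{6.temp} and \eqref{6.mass} is therefore
$$
  \int_\Omega\big(h(t)-h(\bm\rho^0,\theta^0)\big)\psi
  +\int_0^t\int_\Omega(D\psi-\Phi\cdot\na\psi)
  +\lambda\int_0^t\int_{\pa\Omega}\Big(\frac{\theta_0}{\theta}-1\Big)\psi=0.
$$
By linearity, this holds for all $\psi\in C^1(\overline\Omega)$. Integration in time gives
equality in \eqref{1.ent} for test functions of product form. All coefficients are
integrable, so the equality extends to every $\phi\in\cT$ by approximation. This proves
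Theorem \ref{thm.eq}.

\begin{thebibliography}{99}

\bibitem{AlLu83} H.~W. Alt and S. Luckhaus. Quasilinear elliptic-parabolic differential
equations. {\em Math. Z.} 183 (1983), 311--341.

\bibitem{BBG95} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, and
J.~L. V\'azquez. An $L^1$-theory of existence and uniqueness of solutions of nonlinear
elliptic equations. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 22 (1995), 241--273.

\bibitem{BGT25} L.~C. Berselli, S. Georgiadis, and A.~E. Tzavaras. Absence of anomalous
dissipation for weak solutions of the Maxwell--Stefan system. {\em Nonlinearity} 38 (2025),
025018.

\bibitem{BoGa89} L. Boccardo and T. Gallou\"et. Non-linear elliptic and parabolic equations
involving measure data. {\em J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{Bot11} D. Bothe. On the Maxwell--Stefan approach to multicomponent diffusion. In:
{\em Parabolic Problems}, Birkh\"auser, Basel, 2011, 81--93.

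\bibitem{Bot26} D. Bothe. Global strong solutions for the ternary Maxwell--Stefan diffusion
system. Preprint, 2026. arXiv:2610.00162.

\bibitem{DiLi89} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport
theory and Sobolev spaces. {\em Invent. Math.} 98 (1989), 511--547.

\bibitem{DDGG20} W. Dreyer, P.-\'E. Druet, P. Gajewski, and C. Guhlke. Analysis of improved
Nernst--Planck--Poisson models of compressible isothermal electrolytes.
{\em Z. Angew. Math. Phys.} 71 (2020), 119.

\bibitem{FeNo09} E. Feireisl and A. Novotn\'y. {\em Singular Limits in Thermodynamics of
Viscous Fluids}. Birkh\"auser, Basel, 2009.

\bibitem{FeNo12} E. Feireisl and A. Novotn\'y. Weak--strong uniqueness property for the full
Navier--Stokes--Fourier system. {\em Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

\bibitem{Fis17} J. Fischer. Weak--strong uniqueness of solutions to entropy-dissipating
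reaction--diffusion equations. {\em Nonlinear Anal.} 159 (2017), 181--207.

\bibitem{GHJ26} N. Geltner, M. Heitzinger, and A. J\"ungel. Improved weak--strong uniqueness
for general cross-diffusion systems. Preprint, 2026. arXiv:2608.11982.

\bibitem{Geo26} S. Georgiadis. Analysis of a nonisothermal Maxwell--Stefan system with
degenerate thermal conductivity. Preprint, 2026. arXiv:2606.13235.

\bibitem{GeJu24} S. Georgiadis and A. J\"ungel. Global existence of weak solutions and
weak--strong uniqueness for nonisothermal Maxwell--Stefan systems. {\em Nonlinearity} 37
(2024), 075016. Statements are quoted from arXiv:2303.17693.

\bibitem{HeJu21} C. Helmer and A. J\"ungel. Analysis of Maxwell--Stefan systems for heat
conducting fluid mixtures. {\em Nonlinear Anal. Real World Appl.} 59 (2021), 103263.

\bibitem{Hop22} K. Hopf. Weak--strong uniqueness for energy-reaction-diffusion systems.
{\em Math. Models Methods Appl. Sci.} 32 (2022), 1015--1069.

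\bibitem{HJT22} X. Huo, A. J\"ungel, and A.~E. Tzavaras. Weak--strong uniqueness for
Maxwell--Stefan systems. {\em SIAM J. Math. Anal.} 54 (2022), 3215--3252.

\bibitem{HuSa18} H. Hutridurga and F. Salvarani. Existence and uniqueness analysis of a
non-isothermal cross-diffusion system of Maxwell--Stefan type. {\em Appl. Math. Lett.} 75
(2018), 108--113.

\bibitem{Jue15} A. J\"ungel. The boundedness-by-entropy method for cross-diffusion systems.
{\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{JuSt13} A. J\"ungel and I.~V. Stelzer. Existence analysis of Maxwell--Stefan systems
for multicomponent mixtures. {\em SIAM J. Math. Anal.} 45 (2013), 2421--2440.

\bibitem{Sim87} J. Simon. Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
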